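\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\Ave}{Ave}
\DeclareMathOperator{\erf}{erf}

\title[Best constants for 2-concave Orlicz spaces]{The best constants in the embedding of 2-concave Orlicz spaces into $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sch\"utt proved that a sufficiently regular 2-concave Orlicz norm on $\R^n$ is equivalent to
\[
\Ave_\sigma\Big(\sum_{i=1}^n|x_ia_{\sigma(i)}|^2\Big)^{1/2}
\]
for a suitable sequence $a_1,\dots,a_n$. We find the best constant of this equivalence, $C\approx2.086$, and sequences that achieve it for all $n$ and all 2-concave Orlicz functions. We also give a variational formula for the least $D$ such that every 2-concave Orlicz sequence space is $D$-isomorphic to a subspace of $L^1$, and we show that $1.78<D<1.82$.
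\end{abstract}

\maketitle

By an Orlicz function we mean an even convex function $M:\R\to[0,\infty)$ that vanishes at $0$ and nowhere else. It is 2-concave when $t\mapsto M(\sqrt t)$ is concave on $[0,\infty)$. With $M^*(y)=\sup_t(ty-M(t))$, the norm of the real sequence space $\ell^M$ is, as in [S],
\[
\|x\|_M=\sup\Big\{\sum x_iy_i:\ \sum M^*(y_i)\le1\Big\}.
\]
The span of the first $n$ unit vectors is $\ell^M_n$. We shall work with the function
\[
H(u)=\big(\sup\{y:M^*(y)\le u\}\big)^2=\inf_{t>0}\Big(\frac{u+M(t)}t\Big)^2,\qquad u\ge0,
\]
in terms of which
\begin{equation}\label{norm}
\|x\|_M=\sup\Big\{\sum|x_i|\sqrt{H(u_i)}:\ u_i\ge0,\ \sum u_i\le1\Big\}.
\end{equation}
A 2-concave $M$ is an infimum of functions $A+Bt^2$ with $A\ge0$, $B>0$, and then $H$ is the infimum of the functions $4B(u+A)$. So $H$ is continuous, concave and nondecreasing, and $H(0)=M'(0+)^2$. Conversely, every nonzero $H\ge0$ that is continuous, concave and nondecreasing belongs to the Orlicz function $M(t)=\sup_u(|t|\sqrt{H(u)}-u)$. This $M$ is 2-concave because $\sqrt{tH(u)}-u$ is concave in $(t,u)$. For $a,x\in\R^n$ we put
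\[
F_a(x)=\Ave_\sigma\Big(\sum_{i=1}^n|x_ia_{\sigma(i)}|^2\Big)^{1/2},
\]
where $\sigma$ runs through the permutations of $\{1,\dots,n\}$.

That $\ell^M$ embeds into $L^1$ for 2-concave $M$ is due to Bretagnolle and Dacunha-Castelle [B--D]. Kwapie\'n and Sch\"utt [K--S] showed that $F_a$ is equivalent to an Orlicz norm. In the version [S, Theorem 1] of their result, the quotient of the two constants is about $40$ for large $n$. Sch\"utt [S, Theorem 2] solved the inverse problem. For strictly convex, twice differentiable, strictly 2-concave $M$ he gave a formula for a sequence $a$ such that $F_a$ is equivalent to $\|\cdot\|_M$ with an unspecified absolute constant. This was extended to Musielak--Orlicz spaces in [Pr], and inversion formulas for independent random variables were found in [A--C--P--P] and [A--S--Z]. These results also hold up to unspecified constants. As far as we know, no best constant has been determined before.

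Let $N_m$ be a Poisson random variable with mean $m>0$, and let
\begin{equation}\label{C}
c_m=\min_{0\le t\le1}\E\Big(t^2+(1-t)^2\frac{N_m}{m^2}\Big)^{1/2},\qquad
C=\min_{m>0}\frac{\sqrt{1+1/m}}{c_m}.
\end{equation}
Jensen's inequality gives $c_m\le(1+m)^{-1/2}$. Hence the last quotient is at least $(1+m)/\sqrt m$, its minimum is attained, and $C\ge2$. If $H(0)=0$ we define, with $H'$ the left derivative,
\begin{equation}\label{f}
w(u)=\sqrt{H(u)-uH'(u)},\qquad f(u)=\sqrt{H(1)}-\frac{w(u)}u+\int_u^1\frac{w(s)}{s^2}\,ds
\end{equation}
for $0<u\le1$, and $f(u)=0$ for $u>1$. For smooth $H$ this is the function of [S, Lemma 7], after an integration by parts.

\begin{theorem}\label{T1}
{\rm(i)} Let $M$ be a 2-concave Orlicz function, $n\in\mathbb N$ and $m>0$. There are $a_1\ge\dots\ge a_n\ge0$ such that for all $x\in\R^n$
\begin{equation}\label{main}
c_m\|x\|_M\le F_a(x)\le\sqrt{1+1/m}\;\|x\|_M .
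\end{equation}
For the best $m$ the quotient of the two constants is $C$. If $M'(0+)=0$ one can take
\begin{equation}\label{a}
a_l=n\int_{(l-1)/n}^{l/n}\max\{g(s),b\}\,ds,\qquad g(s)=\frac1m f\Big(\frac sm\Big),
\end{equation}
where $b$ is the largest solution of $b^2=\int_0^\infty\min\{g,b\}^2$.

{\rm(ii)} For every $c>1/C$ there are a 2-concave Orlicz function $M$ and an $n$ such that no $a\in\R^n$ satisfies $c\|x\|_M\le F_a(x)\le\|x\|_M$ for all $x\in\R^n$.
\end{theorem}

Numerical summation gives $C\approx2.086$, with the minimum at $m\approx1.03$. Only the exact formula \eqref{C} is used in the proof.

The norms $F_a$ embed isometrically into $L^1$, but they do not give the best embeddings. Let $\gamma=\sqrt{2/\pi}$ and
\begin{equation}\label{L}
L(h)=\frac2\pi\int_0^\infty\Big(1-\exp\Big(-\int(1-\cos\lambda h)\Big)\Big)\frac{d\lambda}{\lambda^2},\qquad
D=\inf_h\frac{(\|h\|_1^2+\gamma^2\|h\|_2^2)^{1/2}}{L(h)},
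\end{equation}
where the infimum is over all nonzero $h\in L^1\cap L^2(0,\infty)$.

\begin{theorem}\label{T2}
{\rm(i)} For every 2-concave Orlicz function $M$, the space $\ell^M$ is $D$-isomorphic to a subspace of $L^1$.

{\rm(ii)} For every $D'<D$ there are a 2-concave Orlicz function $M$ and an $n$ such that $\ell^M_n$ is not $D'$-isomorphic to any subspace of $L^1$.

{\rm(iii)} $1.78<D<1.82$.
\end{theorem}

We have no closed form for $D$. Both $C$ and $D$ refer to the norm \eqref{norm}; we do not treat the best constants for the Luxemburg norm. The case $m=1$ of Theorem \ref{T1} shows that Sch\"utt's own sequence is nearly optimal.

\begin{corollary}\label{C3}
Let $M$ be 2-concave with $M'(0+)=0$, and let $a_l=n\int_{(l-1)/n}^{l/n}f$. Then $0.6777\|x\|_M\le F_a(x)\le\sqrt2\,\|x\|_M$ for all $x\in\R^n$. In particular $C<2.087$.
\end{corollary}

Several tools are borrowed. Infinitely divisible variables were used for this problem in [B--D]. The comparison of sums of independent variables with the norm of $L^1+L^2$ goes back to [J--S], and two-sided estimates for $L(h)$ are in [M--R]. Lemma \ref{inv} combines [S, Lemma 7] with a form of Holmstedt's formula [Ho]. Varying the L\'evy measure to find a Poisson extremizer, as in Lemma \ref{dirac}, is familiar from exact Rosenthal inequalities; see [Pi].

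For an integrable function $z$ on a $\sigma$-finite measure space we write
\begin{align*}
K_{\alpha,\beta}(z)&=\inf\{\alpha\|z_1\|_1+\beta\|z_2\|_2:\ z=z_1+z_2\}\\
&=\sup\Big\{\int|z|y:\ 0\le y\le\alpha,\ \|y\|_2\le\beta\Big\},
\end{align*}
and $K=K_{1,1}$. The function $x\otimes f:(i,s)\mapsto x_if(s)$ is considered with the product of counting measure and Lebesgue measure. We let $\one_k$ be the sum of the first $k$ unit vectors, and $h^{[k]}(s)=h(s/k)$ for real $k>0$. Thus $\one_k\otimes h$ and $h^{[k]}$ have the same distribution.

Let $p_i$ be the points of a Poisson process whose intensity is the underlying measure, and let $r_i$ be independent random signs. The identities
\begin{equation}\label{id}
|t|=\frac1{\sqrt\pi}\int_0^\infty(1-e^{-\lambda^2t^2})\frac{d\lambda}{\lambda^2}
=\frac2\pi\int_0^\infty(1-\cos\lambda t)\frac{d\lambda}{\lambda^2}
\end{equation}
show that $L(z)=\E|\sum r_iz(p_i)|$ and that, for $A\ge0$,
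\begin{equation}\label{Q}
\begin{split}
Q(A,z)&:=\E\Big(A^2+\sum z(p_i)^2\Big)^{1/2}\\
&=\frac1{\sqrt\pi}\int_0^\infty\Big(1-\exp\Big(-\lambda^2A^2-\int(1-e^{-\lambda^2z^2})\Big)\Big)\frac{d\lambda}{\lambda^2}.
\end{split}
\end{equation}
Clearly $L(z)\le\|z\|_1$ and $Q(0,z)\le\min\{\|z\|_1,\|z\|_2\}$. From $1-\cos t\le t^2/2$ we get $L(z)\le\gamma\|z\|_2$. So, by the triangle inequality,
\begin{equation}\label{tri}
L(z+z')\le L(z)+K_{1,\gamma}(z'),\qquad Q(A,z+z')\le Q(A,z)+K(z').
\end{equation}

The first lemma is a consequence of the negative association of permutation distributions.

\begin{lemma}[{[J--P]}]\label{NA}
Let $x\in\R^n$ and let $X$ be a uniformly chosen coordinate of $x$. If $\phi_1,\dots,\phi_n$ are nonnegative and nonincreasing, then
\[
\Ave_\sigma\prod_{l=1}^n\phi_l(x_{\sigma(l)})\le\prod_{l=1}^n\E\phi_l(X).
\]
\end{lemma}

\begin{lemma}\label{inv}
For a nonincreasing integrable $f\ge0$ on $(0,1]$ and $0<u\le1$ put
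\[
H_f(u)=\Big(\int_0^uf\Big)^2+u\int_u^1f^2 .
\]
{\rm(i)} There is $y$ with $0\le y\le1$, $\int y^2\le u$ and $\int fy=\sqrt{H_f(u)}$.

\noindent{\rm(ii)} If $0\le y\le\alpha$ and $\int y^2\le\beta^2u$, then $\int fy\le\sqrt{\alpha^2+\beta^2}\sqrt{H_f(u)}$.

\noindent{\rm(iii)} Let $M$ be 2-concave with $H(0)=0$. The function $f$ of \eqref{f} is nonnegative, nonincreasing and integrable, and $H_f=H$ on $(0,1]$. For all $x\in\R^n$ and $\alpha,\beta>0$,
\begin{equation}\label{sandwich}
\|x\|_M\le K(x\otimes f),\qquad K_{\alpha,\beta}(x\otimes f)\le\sqrt{\alpha^2+\beta^2}\,\|x\|_M .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $f\ne0$. Write $G(u)=\int_0^uf$.

(i) Take $y=G(u)/\sqrt{H_f(u)}$ on $(0,u]$ and $y=uf/\sqrt{H_f(u)}$ on $(u,1]$.

(ii) Let $\tau=f(u)$ and split $f=(f-\tau)_++\min\{f,\tau\}$. This gives
\[
\int fy\le\alpha\,(G(u)-u\tau)+\beta\Big(u^2\tau^2+u\int_u^1f^2\Big)^{1/2}.
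\]
Now apply the Cauchy--Schwarz inequality. Since $0\le u\tau\le G(u)$, we have $(G(u)-u\tau)^2+u^2\tau^2\le G(u)^2$.

(iii) By the concavity of $H$, the function $w$ is nondecreasing and $0\le w\le\sqrt H$. Hence $f(1)\ge0$, and $f(u)-f(v)\ge(w(v)-w(u))/v\ge0$ for $u<v\le1$. The function $u\sqrt{H(1)}+u\int_u^1w(s)s^{-2}ds$ is locally Lipschitz and has derivative $f$ almost everywhere. It tends to $0$ at $0$, because $w(0+)=0$. So it equals $G$, and $G(u)-uf(u)=w(u)$. Almost everywhere we then have
\[
\Big(\frac{H_f(u)}u\Big)'=-\Big(\frac{G(u)}u-f(u)\Big)^2=-\frac{w(u)^2}{u^2}=\Big(\frac{H(u)}u\Big)' .
\]
As $H_f(1)=G(1)^2=H(1)$, we obtain $H_f=H$.

The first inequality in \eqref{sandwich} follows from \eqref{norm}, by applying (i) to each $u_i$. For the second, let $0\le y\le\alpha$ and $\|y\|_2\le\beta$. Apply (ii) to $y(i,\cdot)$ with $u_i=\beta^{-2}\int y(i,s)^2ds$, and note that $\sum u_i\le1$.
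\end{proof}

\begin{lemma}\label{dirac}
Let $A,t\ge0$ and $k>0$. If $\|z\|_1\le kt$ and $\|z\|_2^2\le kt^2$, then
\[
Q(A,z)\le\E(A^2+t^2N_k)^{1/2}.
\]
\end{lemma}

\begin{proof}
Assume $t>0$. Put $Y=(A^2+t^2N_k)^{1/2}$ and $\theta(s)=\E((Y^2+s^2)^{1/2}-Y)$. We have $\E e^{-\lambda^2Y^2}=e^{-\psi_0}$ with $\psi_0=\lambda^2A^2+k(1-e^{-\lambda^2t^2})$. So by \eqref{id}
\[
\theta(s)=\frac1{\sqrt\pi}\int_0^\infty e^{-\psi_0}(1-e^{-\lambda^2s^2})\frac{d\lambda}{\lambda^2}.
\]
Inserting the inequality $1-e^{-\psi}\le1-e^{-\psi_0}+e^{-\psi_0}(\psi-\psi_0)$ into \eqref{Q} gives
\[
Q(A,z)\le\E Y+\int\theta(|z|)-k\theta(t).
\]
The function $\theta(s)/s=\E\int_0^1vs\,(Y^2+v^2s^2)^{-1/2}dv$ is nonnegative, nondecreasing and concave on $(0,\infty)$. Its tangent at $t$ therefore has the form $\mu+\nu s$ with $\mu,\nu\ge0$. Hence
\[
\int\theta(|z|)\le\mu\|z\|_1+\nu\|z\|_2^2\le k(\mu t+\nu t^2)=k\theta(t).\qedhere
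\]
\end{proof}

\begin{lemma}\label{jensen}
Let $\rho\ge0$ be defined on the same space as $z$, with $\int\rho\le1$, and let $h\in L^1(0,\infty)$. Then
\begin{align*}
Q(A,z)&\ge\Big(1-\int\rho\Big)A+\int_{\{\rho>0\}}\rho\;\E(A^2+z^2N_{1/\rho})^{1/2},\\
L(z\otimes h)&\ge\int_{\{\rho>0\}}\rho\,|z|\,L(h^{[1/\rho]}).
\end{align*}
\end{lemma}

\begin{proof}
For fixed $\lambda$, the sum $\lambda^2A^2+\int(1-e^{-\lambda^2z^2})$ in \eqref{Q} is at least
\[
\Big(1-\int\rho\Big)\lambda^2A^2+\int_{\{\rho>0\}}\rho\,\Big(\lambda^2A^2+\frac{1-e^{-\lambda^2z^2}}\rho\Big).
\]
Apply Jensen's inequality to the increasing concave function $1-e^{-s}$ and integrate over $\lambda$. The second inequality follows in the same way from \eqref{L}. There the exponent is $\int\psi(\lambda z)\ge\int_{\{\rho>0\}}\rho\cdot\psi(\lambda z)/\rho$, with $\psi(\lambda)=\int(1-\cos\lambda h)$.
\end{proof}

\begin{lemma}\label{lowQ}
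For all $m>0$ and $A\ge0$ we have $Q(A,z)\ge c_m\big(A+K_{1,\sqrt m}(z)\big)$.
\end{lemma}

\begin{proof}
Let $k>0$, $t\ge0$ and $t'=t\min\{k,\sqrt{mk}\}$. The function that equals $t'/m$ on a set of measure $m$, and $0$ elsewhere, satisfies the hypotheses of Lemma \ref{dirac}. Therefore
\[
\E(A^2+t^2N_k)^{1/2}\ge\E(A^2+t'^2m^{-2}N_m)^{1/2}\ge c_m(A+t').
\]
Given $0\le y\le1$ with $\int y^2\le m$, we use this in Lemma \ref{jensen} with $\rho=y^2/m$. Since $\rho\min\{1/\rho,\sqrt{m/\rho}\}=y$ and $c_m\le1$, we get $Q(A,z)\ge c_m(A+\int|z|y)$.
\end{proof}

\begin{lemma}\label{perm}
Let $g\ge0$ be nonincreasing and integrable on $(0,\infty)$. Let $b\ge0$ satisfy $b^2=\int\min\{g,b\}^2$, and assume that $\{g>b\}$ has measure at most $1$. Put $I_l=(\frac{l-1}n,\frac ln]$ and $a_l=n\int_{I_l}\max\{g,b\}$ for $1\le l\le n$. Then for all $m>0$ and $x\in\R^n$
\[
c_mK_{1,\sqrt m}(x\otimes g)\le F_a(x)\le K(x\otimes g).
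\]
\end{lemma}

\begin{proof}
We may assume $x_i\ge0$. Let $\hat g=\max\{g,b\}$ on $(0,1]$, and let $x\otimes\hat g=z_1+z_2$. Averaging over the sets $\{i\}\times I_l$ gives $x_ia_l=B_{il}+B'_{il}$, and
\[
F_a(x)\le\frac1n\sum_{i,l}|B_{il}|+\Big(\frac1n\sum_{i,l}|B'_{il}|^2\Big)^{1/2}\le\|z_1\|_1+\|z_2\|_2 .
\]
So $F_a(x)\le K(x\otimes\hat g)$, and we claim that $K(x\otimes\hat g)\le K(x\otimes g)$. Let $d$ be the measure of $\{g>b\}$. If $b=0$ or $d=1$, then $\hat g=g$ almost everywhere on $(0,1]$ and the claim is clear. Otherwise we use $\int_d^\infty g^2=b^2(1-d)$. Given $0\le y\le1$ on $(0,1]$, let $\theta^2$ be the mean of $y^2$ over $(d,1]$, and replace $y$ on $(d,\infty)$ by $\theta g/b$. The new function $y'$ satisfies $0\le y'\le1$, $\|y'\|_2=\|y\|_2$ and
\[
\int_d^\infty gy'=\theta b(1-d)\ge\int_d^1\hat gy .
\]
Doing this for every $i$ proves the claim, and with it the upper estimate.

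For the lower estimate we treat $a_1$ separately. Let $v=(g-b)_+$ and $v_l=n\int_{I_l}v$. Then $v_l=a_l-b$ for $l\le n$, and $v_l=0$ for $l>n$. Let $\tilde v=v_{l+1}$ on $I_l$, and put
\[
\tilde g=\min\{g,b\}+\tilde v,\qquad A=\frac{v_1}n\|x\|_1 .
\]
For $s\in I_l$ we have $\int_0^sv\le(v_1+\dots+v_l)/n\le v_1/n+\int_0^s\tilde v$. Hence $\int gy\le v_1/n+\int\tilde gy$ for every nonincreasing $y$ with $0\le y\le1$. Because $g$ is nonincreasing, the supremum defining $K_{1,\sqrt m}(x\otimes g)$ may be restricted to functions $y(i,s)$ that are nonincreasing in $s$. Thus
\begin{equation}\label{shift}
K_{1,\sqrt m}(x\otimes g)\le A+K_{1,\sqrt m}(x\otimes\tilde g).
\end{equation}

Put $d_l=2bv_l+v_l^2$, so that $a_l^2=b^2+d_l$ for $l\le n$. Let $X_1,\dots,X_n$ be independent, uniformly chosen coordinates of $x$. We use Lemma \ref{NA} with $\phi_l(s)=e^{-\lambda^2d_ls_+^2}$ together with \eqref{id}. Then we use $d_1\ge v_1^2$ and Jensen's inequality in $X_1$. This gives
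\[
F_a(x)\ge\E\Big(b^2\|x\|_2^2+\sum_{l\ge1}d_lX_l^2\Big)^{1/2}\ge\E Y,\qquad
Y^2=A^2+b^2\|x\|_2^2+\sum_{l\ge2}d_lX_l^2 .
\]
Since $-\log s\ge1-s$,
\[
-\log\E e^{-\lambda^2Y^2}\ge\lambda^2A^2+\sum_{i=1}^n\Big(\lambda^2b^2x_i^2+\frac1n\sum_{l\ge2}(1-e^{-\lambda^2d_lx_i^2})\Big).
\]
On $I_l$ we have $\tilde g^2\le\min\{g,b\}^2+d_{l+1}$. Also $b^2=\int\min\{g,b\}^2$ and $1-e^{-s-t}\le s+(1-e^{-t})$ for $s,t\ge0$. So the $i$-th summand is at least $\int(1-e^{-\lambda^2x_i^2\tilde g^2})$. By \eqref{id} and \eqref{Q} it follows that $\E Y\ge Q(A,x\otimes\tilde g)$. Lemma \ref{lowQ} and \eqref{shift} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Suppose first that $H(0)=0$, and let $g$ be as in \eqref{a}. The function $b\mapsto\int\min\{g/b,1\}^2$ is continuous. It tends to $0$ as $b\to\infty$, and to the measure of $\{g>0\}$ as $b\to0$. So the largest solution $b$ exists, and it can be $0$ only if that measure is at most $1$. For $b>0$ the equation itself forces $\{g>b\}$ to have measure at most $1$. Hence Lemma \ref{perm} applies. By a change of variable and \eqref{sandwich},
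\begin{gather*}
K_{1,\sqrt m}(x\otimes g)=K(x\otimes f)\ge\|x\|_M,\\
K(x\otimes g)=K_{1,1/\sqrt m}(x\otimes f)\le\sqrt{1+1/m}\,\|x\|_M .
\end{gather*}
This proves \eqref{main}.

If $H(0)>0$, apply this to $\min\{H(u),u/\varepsilon\}$. By \eqref{norm}, the corresponding norms on $\R^n$ increase to $\|\cdot\|_M$ as $\varepsilon\to0$. The sequences $a$ stay bounded, since $F_a(\one_1)=\frac1n\sum a_l$. Any limit point satisfies \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
For $m=1$ we have $\max\{g,b\}=f$ almost everywhere on $(0,1]$. The convex function $\E(t^2+(1-t)^2N_1)^{1/2}$ takes the values $0.67793$, $0.67786$, $0.67794$ (to five places) at $t=0.39$, $0.40$, $0.41$. Therefore $c_1>0.6777$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(iii)]
Let $h(s)=s/0.9$ on $(0,0.9)$ and $h=0$ elsewhere. Then $\|h\|_1=0.45$ and $\|h\|_2^2=0.3$, so the numerator in \eqref{L} is less than $0.6273$. Moreover $L(h)=\E|U_1+\dots+U_{N_{0.9}}|$, with $U_i$ independent and uniform on $[-1,1]$. The numbers $\E|U_1+\dots+U_k|$ increase with $k$ and begin with $\frac12,\frac23,\frac{13}{16},\frac{14}{15}$. This gives $L(h)>0.3454$, and so $D<1.82$.

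Now let $h$ be arbitrary. Put $\psi(\lambda)=\int(1-\cos\lambda h)$, $p=e^{-0.9}$ and $\psi_0(\lambda)=\min\{\lambda^2\|h\|_2^2/2,\,0.9\}$. The function $1-e^{-s}-ps$ increases up to $s=0.9$ and decreases afterwards, and $\psi\le\lambda^2\|h\|_2^2/2$. Hence $1-e^{-\psi}\le p\psi+1-e^{-\psi_0}-p\psi_0$. Integrating against $\frac2\pi\lambda^{-2}d\lambda$ yields
\[
L(h)\le p\|h\|_1+\big(\erf\sqrt{0.9}-2p\sqrt{0.9/\pi}\big)\gamma\|h\|_2\le0.407\|h\|_1+0.386\,\gamma\|h\|_2 .
\]
Since $(0.407^2+0.386^2)^{1/2}<1/1.78$, we get $D>1.78$.
\end{proof}

\begin{lemma}\label{dil}
For every $\varepsilon>0$ there is $h$ with $\|h\|_1^2+\gamma^2\|h\|_2^2=1$ and
\[
L(h^{[k]})\ge\frac{\min\{k,\sqrt k\}}{D+\varepsilon}\qquad\text{for all }k>0 .
\]
\end{lemma}

\begin{proof}
We may assume $D+\varepsilon<1.82$. Choose $h$ for which the quotient in \eqref{L} is less than $D+\varepsilon$. Put $\alpha=\|h\|_1$, $\beta=\gamma\|h\|_2$, $\psi(\lambda)=\int(1-\cos\lambda h)$ and
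\[
\Lambda(k)=L(h^{[k]})=\frac2\pi\int_0^\infty(1-e^{-k\psi(\lambda)})\frac{d\lambda}{\lambda^2}.
\]
Since $\Lambda(k)\le\min\{k\alpha,\sqrt k\beta\}$, the function $\Lambda(k)/(k^2\alpha^2+k\beta^2)^{1/2}$ tends to $0$ at $0$ and at $\infty$. Replacing $h$ by a multiple of a dilate, we may assume that its maximum is at $k=1$ and that $\alpha^2+\beta^2=1$. Then
\[
V:=\Lambda(1)>\frac1{D+\varepsilon}>0.549,\qquad q:=\frac{\Lambda'(1)}{V}=\frac{1+\alpha^2}2 .
\]
We show that $\Lambda(k)\ge V\min\{k,\sqrt k\}$. For $k\le1$ this follows from the concavity of $\Lambda$. From $\psi(2\lambda)\le4\psi(\lambda)$ we get $\Lambda(4k)\ge2\Lambda(k)$. So only $1\le k\le4$ remains.

The function $\Lambda'$ is a Laplace transform, hence log-convex, and $\Lambda'(0)=\alpha$. Its convexity gives $V=\int_0^1\Lambda'\le(\alpha+qV)/2$. If $q<0.735$, then $\alpha<0.686$ and $V\le\alpha/(2-q)<0.543$, which is false. So $q\ge0.735$.

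With $s=-\Lambda''(1)/\Lambda'(1)>0$, log-convexity gives $\Lambda'(k)\ge qVe^{-s(k-1)}$ for all $k>0$. Integrating over $[0,1]$ we get $q(e^s-1)/s\le1$, which forces $s<0.6$. Thus for $k\ge1$
\[
\frac{\Lambda(k)}V-\sqrt k\ge1+1.225\,(1-e^{-0.6(k-1)})-\sqrt k .
\]
The right side vanishes at $1$ and is positive at $4$. Its derivative can change sign only from plus to minus, because $\sqrt k\,e^{-0.6k}$ decreases for $k\ge1$. So it is nonnegative on $[1,4]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Suppose that $H(0)=0$. Take $f$ from \eqref{f} and $h$ from Lemma \ref{dil}. Let $\xi_1,\xi_2,\dots$ be independent copies of $\sum r_i(f\otimes h)(p_i)$. For $x\in\R^n$ and $z=x\otimes f$ we have $\E|\sum x_i\xi_i|=L(z\otimes h)$. With $\alpha=\|h\|_1$ and $\beta=\gamma\|h\|_2$, the inequalities \eqref{tri} and \eqref{sandwich} give
\[
L(z\otimes h)\le K_{\alpha,\beta}(z)\le\|x\|_M .
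\]
For $0\le y\le1$ with $\int y^2\le1$, Lemma \ref{jensen} with $\rho=y^2$ gives $(D+\varepsilon)L(z\otimes h)\ge\int|z|y$. Therefore
\[
(D+\varepsilon)L(z\otimes h)\ge K(z)\ge\|x\|_M .
\]
So $\ell^M_n$ embeds into $L^1$ with distortion arbitrarily close to $D$. The approximation used for Theorem \ref{T1}(i) extends this to the case $H(0)>0$.

The finitely supported sequences are dense in $\ell^M$, since $M(2t)\le4M(t)$. Hence $\ell^M$ embeds with distortion at most $D$ into an ultraproduct of copies of $L^1$. Such an ultraproduct is a space $L^1(\mu)$ [He], and its separable subspaces embed isometrically into $L^1$.
\end{proof}

We turn to the optimality of $C$ and $D$. The step function of a sequence $a_1\ge\dots\ge a_n\ge0$ equals $a_l$ on $I_l$ and vanishes on $(1,\infty)$. From now on $f$ denotes such a step function.

\begin{lemma}\label{pois}
Let $f$ be the step function of $a$, let $1\le k\le n$ and $A\ge0$. Both
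\[
\Big|\Ave_\sigma\Big(A^2+\sum_{i\le k}a_{\sigma(i)}^2\Big)^{1/2}-Q(A,f^{[k]})\Big|
\quad\text{and}\quad
\Big|\Ave_{r,\sigma}\Big|\sum_{i\le k}r_ia_{\sigma(i)}\Big|-L(f^{[k]})\Big|
\]
are at most $2k^2\|f\|_1/n+K(f^{[\sqrt k]})$.
\end{lemma}

\begin{proof}
The functions $(A^2+\sum v_i^2)^{1/2}$ and $\Ave_r|\sum r_iv_i|$ of a finite sequence $v$ are 1-Lipschitz for the $\ell^2$-norm, and hence for the $\ell^1$-norm. Draw $k$ independent uniform indices. Going from left to right, replace each index that is already in use by a uniformly chosen unused one. The result has the law of $(\sigma(1),\dots,\sigma(k))$. Each position is changed with probability at most $k/n$. Given that it is changed, the old and the new index are both uniform, by symmetry. So passing to independent samples $Y_1,\dots,Y_k$ from $a$ costs at most $2k^2\|f\|_1/n$.

Taking an independent number $N_k$ of samples instead of $k$ produces $Q(A,f^{[k]})$ and $L(f^{[k]})$. Adding or removing $j$ samples costs at most
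\[
\E\Big(\sum_{i\le j}Y_i^2\Big)^{1/2}\le\inf_{f=f_1+f_2}\big(j\|f_1\|_1+\sqrt j\|f_2\|_2\big)=K(f^{[j]}).
\]
The infimum is concave and nondecreasing in $j$, and $\E|N_k-k|\le\sqrt k$.
\end{proof}

The examples for both theorems are the same. They behave alternately like $\ell^1$ and like $\ell^2$ on widely separated scales. Fix $J\ge2$. For an integer $R\to\infty$ let
\begin{equation}\label{ex}
n=R^{16J+16},\qquad H(u)=R^{-4J-4}+\sum_{j=1}^JR^{-4j}\min\{1,R^{8j}u\},
\end{equation}
and let $M$ be the 2-concave Orlicz function that belongs to $H$. Suppose that $c>0$ is fixed and that for each $R$ there is a norm $P$ on $\R^n$ with
\[
c\|x\|_M\le P(x)\le\|x\|_M,
\]
which is always of the first or always of the second of the forms
\[
\text{(I)}\quad P=F_a,\qquad\qquad
\text{(II)}\quad P(x)=\int_\Omega\Ave_{r,\sigma}\Big|\sum_{i=1}^nr_ix_ia_{\sigma(i)}(\omega)\Big|\,d\omega .
\]
We write $\langle\cdot\rangle$ for the integral over $\Omega$, and in case (I) we regard $\Omega$ as a single point. Put $\kappa=1$ in case (I) and $\kappa=\gamma$ in case (II). We may assume that each $a(\omega)$ is nonnegative and nonincreasing, with step function $f=f_\omega$. Define
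\[
g_j(s)=R^{-6j}f(R^{-8j}s)
\]
on $(R^{-3},R^3]$ for $1\le j\le J$, and on $(0,R^3]$ for $j=J+1$. Elsewhere $g_j=0$.

\begin{lemma}\label{scales}
Along a subsequence of the integers $R$, the finite limits $\alpha_j=\lim\langle\|g_j\|_1\rangle$, $j\le J+1$, and $\beta_j=\lim\langle\|g_j\|_2\rangle$, $j\le J$, exist. For $1\le j\le J$ we have

{\rm(i)} $\alpha_{j+1}^2+\kappa^2\beta_j^2\le1$;

{\rm(ii)} in case {\rm(I)}, $c\le Q(t\alpha_{J+1},(1-t)g_j)+o(1)$ for every $t\in[0,1]$;

{\rm(iii)} in case {\rm(II)}, $c\le\langle L(g_j)\rangle+o(1)$.
\end{lemma}

\begin{proof}
Put $\varphi(k)=\|\one_k\|_M=k\sqrt{H(1/k)}$, and note that $\varphi(k)/\sqrt k$ is nondecreasing. Lemma \ref{perm} with $m=1$ and $b=0$, together with Khintchine's inequality in case (II), gives $\langle K(\one_k\otimes f)\rangle=O(\varphi(k))$, uniformly in $k\le n$. By Lemma \ref{inv}(i), $K(\one_k\otimes f)\ge k\sqrt{H_f(1/k)}$. So for $u=1/k$
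\begin{equation}\label{apriori}
\Big\langle\int_0^uf\Big\rangle=O\big(\sqrt{H(u)}\big),\qquad
\Big\langle\Big(\int_u^1f^2\Big)^{1/2}\Big\rangle=O\big(\sqrt{H(u)/u}\big).
\end{equation}
It also follows that the error in Lemma \ref{pois} has integral $o(\varphi(k))$ whenever $k\to\infty$ and $k^2/n\to0$. This applies to all $k$ for which we use that lemma below.

From \eqref{ex} we read off that $H(1/n)\sim H(0)$ and, for fixed $\lambda>0$,
\begin{gather*}
H(R^{-8j+3})\sim H(R^{-8j})\sim R^{-4j}\qquad(j\le J+1),\\
H(R^{-8j-3})\sim R^{-4j-3},\qquad H(R^{-8j-4}/\lambda)\sim(1+1/\lambda)R^{-4j-4}\qquad(j\le J).
\end{gather*}
By \eqref{apriori} with $u=R^{-8j+3}$ and $u=R^{-8j-3}$, the numbers $\langle\|g_j\|_1\rangle$, $j\le J+1$, and $\langle\|g_j\|_2\rangle$, $j\le J$, are bounded. We pass to a subsequence along which they converge.

(i) Let $\Phi=Q(0,\cdot)$ in case (I) and $\Phi=L$ in case (II). Fix $\lambda>0$, and put $k=\lceil\lambda R^{8j+4}\rceil$ and $z=R^{-6j-2}f^{[k]}$. From $P(\one_k)\le\varphi(k)$ and Lemma \ref{pois} we get
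\[
\langle\Phi(z)\rangle\le\sqrt{\lambda^2+\lambda}+o(1).
\]
Let $z_1$ and $z_2$ be the disjoint parts of $z$ that come from the parts of $f$ used in $g_{j+1}$ and $g_j$, respectively. Then
\[
\langle\|z_1\|_1\rangle\to\lambda\alpha_{j+1},\qquad\langle\|z_2\|_2\rangle\to\sqrt\lambda\,\beta_j .
\]
The support of $z_1$ has measure $O(1/R)$. Put $\eta=\|z_2\|_\infty$. Since $f(u)\le\frac1u\int_0^uf$, the estimate \eqref{apriori} with $u=R^{-8j-3}$ gives $\langle\eta\rangle=O(R^{-1/2})$.

Let $\Phi_0(s)$ be the value of $\Phi$ at the indicator of $(0,s)$. It equals $\E\sqrt{N_s}$ in case (I) and $\E|r_1+\dots+r_{N_s}|$ in case (II). So $\Phi_0(s)/s\to1$ as $s\to0$, and $\Phi_0(s)/\sqrt s\to\kappa$ as $s\to\infty$. In both cases Lemma \ref{jensen} gives $\Phi(z)\ge\int_{\{\rho>0\}}\rho z\,\Phi_0(1/\rho)$.

Given $0<\varepsilon<1$, choose $\delta>0$ with $\Phi_0(\delta)\ge(1-\varepsilon)\delta$ and $\Phi_0(s)\ge(1-\varepsilon)\kappa\sqrt s$ for $s\ge1/\delta$. Take $\rho=1/\delta$ on the support of $z_1$,
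\[
\rho=\frac{(1-\varepsilon)z_2^2}{\|z_2\|_2^2+\eta^2/\delta}\le\delta\quad\text{on the support of }z_2,
\]
and $\rho=0$ elsewhere. For large $R$ we have $\int\rho\le1$. Using $s^2/\sqrt{s^2+t^2}\ge s-t$ we obtain
\[
\Phi(z)\ge(1-\varepsilon)\|z_1\|_1+(1-\varepsilon)^{3/2}\kappa\big(\|z_2\|_2-\eta/\sqrt\delta\big).
\]
Integrate over $\Omega$, let $R\to\infty$, and then let $\varepsilon\to0$. This gives
\[
\lambda\alpha_{j+1}+\sqrt\lambda\,\kappa\beta_j\le\sqrt{\lambda^2+\lambda}.
\]
As $\lambda>0$ is arbitrary, (i) follows.

(iii) Let $k=R^{8j}$, so that $\varphi(k)\sim R^{6j}$. We estimate $R^{-6j}f^{[k]}$ in $L^1$ on $(0,R^{-3}]$ and in $L^2$ on $(R^3,\infty)$. By \eqref{apriori},
\begin{equation}\label{rest}
\big\langle K(R^{-6j}f^{[k]}-g_j)\big\rangle=O(R^{-3/2}).
\end{equation}
Now (iii) follows from $c\varphi(k)\le P(\one_k)$, Lemma \ref{pois} and \eqref{tri}.

(ii) Keep $k=R^{8j}$; the estimate \eqref{rest} holds in case (I) as well. Let $x_i=(1-t)/\varphi(k)$ for $i\le k$ and $x_i=t/\varphi(n)$ for $k<i\le n$. In \eqref{norm} take $u_i=1/k$ for $i\le k$ and $u_i=0$ otherwise. This gives
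\[
\|x\|_M\ge1-t+t\,\frac{(n-k)\sqrt{H(0)}}{\varphi(n)}=1-o(1).
\]
With $u=R^{-8J-5}$ we have, by \eqref{apriori},
\[
\|a\|_2\le n\int_0^uf+\Big(n\int_u^1f^2\Big)^{1/2}
=nR^{-2J-2}\|g_{J+1}\|_1+O\big(\sqrt{nR^{4J+1}}\big).
\]
Since $\varphi(n)\sim nR^{-2J-2}$, it follows that $\|a\|_2/\varphi(n)\le\alpha_{J+1}+o(1)$. Therefore
\[
c-o(1)\le F_a(x)\le\Ave_\sigma\Big(t^2\alpha_{J+1}^2+\frac{(1-t)^2}{\varphi(k)^2}\sum_{i\le k}a_{\sigma(i)}^2\Big)^{1/2}+o(1).
\]
Lemma \ref{pois}, \eqref{rest} and \eqref{tri} now give (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
Suppose that a sequence $a$ with $c\|\cdot\|_M\le F_a\le\|\cdot\|_M$ exists for all $M$ and $n$. Let $\varepsilon>0$ and $J\ge1+1/\varepsilon$, and apply Lemma \ref{scales} in case (I). By part (i) of that lemma, $\alpha_2,\dots,\alpha_{J+1}$ lie in $[0,1]$. So there is $j\in\{2,\dots,J\}$ with $\alpha_{j+1}\ge\alpha_j-\varepsilon$. We take the largest such $j$. Then $\alpha_{J+1}\le\alpha_{j+1}$. Put
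\[
\alpha=\alpha_{j+1}+2\varepsilon,\qquad\beta=\beta_j+\varepsilon,\qquad m=\alpha^2/\beta^2 .
\]
We have $\sqrt{\alpha^2+\beta^2}\le1+3\varepsilon$. For large $R$ we also have $\|g_j\|_1\le\alpha=m\cdot\frac\alpha m$ and $\|g_j\|_2^2\le\beta^2=m(\frac\alpha m)^2$. Lemma \ref{scales}(ii) and Lemma \ref{dirac} give, for every $t\in[0,1]$,
\[
c\le\alpha\,\E\Big(t^2+(1-t)^2\frac{N_m}{m^2}\Big)^{1/2}.
\]
Hence
\[
c\le\alpha c_m=\sqrt{\alpha^2+\beta^2}\,\frac{c_m}{\sqrt{1+1/m}}\le\frac{1+3\varepsilon}C .
\]
Letting $\varepsilon\to0$ we get $c\le1/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Suppose that for all 2-concave $M$ and all $n$ there is $T:\ell^M_n\to L^1$ with $c\|x\|_M\le\|Tx\|_1\le\|x\|_M$. Let $a_i(\omega)$ be the image of the $i$-th unit vector. Averaging $\|Tx\|_1$ over the signs and permutations of the coordinates of $x$ gives a norm of the form (II) with the same bounds. So Lemma \ref{scales} applies.

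Fix $j\le J$. By Lemma \ref{scales}(iii), $\langle\|g_j\|_2\rangle>0$ for large $R$. Put $\rho(\omega)=\|g_j\|_2/\langle\|g_j\|_2\rangle$. Consider the function $h=g_j/\rho$ on $\{\rho>0\}\times(0,\infty)$ with the measure $\rho(\omega)\,d\omega\,ds$. Then $\|h\|_1=\langle\|g_j\|_1\rangle$ and $\|h\|_2=\langle\|g_j\|_2\rangle$. Jensen's inequality for $1-e^{-s}$ in \eqref{L} gives
\[
L(h)\ge\langle\rho\,L(g_j/\rho)\rangle=\langle L(g_j)\rangle .
\]
The numbers $\|h\|_1$, $\|h\|_2$ and $L(h)$ do not change when $h$ is replaced by its decreasing rearrangement on $(0,\infty)$. So the definition of $D$ and Lemma \ref{scales} yield
\[
c^2D^2\le\alpha_j^2+\gamma^2\beta_j^2\le1+\alpha_j^2-\alpha_{j+1}^2 .
\]
We average over $j=2,\dots,J$ and use $\alpha_2\le1$. This gives $c^2D^2\le1+1/(J-1)$. As $J$ is arbitrary, $c\le1/D$.
\end{proof}

The regularity assumptions of [S, Theorem 2] do not lower either constant. For fixed $n$, it is enough to approximate the norm given by \eqref{ex}. Replace $H$ by $\min\{H(u)+\varepsilon u,u/\varepsilon\}$, so that $M$ is quadratic near $0$ and comparable to $t^2$ everywhere. Average the functions $M(st)$ against a smooth density concentrated near $s=1$, and add a small multiple of $\sqrt{1+t^2}-1$. The result is smooth, strictly convex and strictly 2-concave, and its norm on $\R^n$ is as close as we wish to the original one. A change of scale in $t$, which multiplies the norm by a constant, gives $M^*(1)=1$.

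\end{document}
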